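\documentclass{amsart}
\usepackage{amssymb}

\title{Obstructions to Local Rules for the Schubert Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmrule}[theorem]{Rule}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\def\fs{\mathfrak{S}}
\def\jdt{{\rm jdt}}
\def\Ess{{\rm Ess}}
\def\wt{{\rm wt}}

\begin{document}

\begin{abstract}
Lenart conjectured that the product of a Schubert and a Schur polynomial is computed by a jeu de taquin on chains in $k$-Bruhat order, provided that the order of the slides is well chosen. We disprove this conjecture, by giving a structure constant for $S_{10}$ for which every order of the slides fails. We then show that the lattice word form of the Littlewood--Richardson rule does not generalize either. No extension of it that inspects a bounded number of consecutive rows of transpositions can be correct, even if arbitrary nonnegative weights are allowed. On the positive side, we give a rule in terms of Bruhat chains for two vexillary permutations whose essential sets lie, up to a shift, on a common lattice path.
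\end{abstract}

\maketitle

\section{Introduction}

The cohomology ring of the variety of complete flags in ${\mathbb C}^n$ has a basis of Schubert classes, represented by the Schubert polynomials $\fs_w$ for $w$ in $S_n$. The structure constants $c_{uv}^w$ of this basis are intersection numbers, so they are nonnegative. Problem 11 in Stanley's list \cite{Sta} asks what they count.

For Grassmannians the answer is the Littlewood--Richardson rule, and its two best known forms are both local. The first counts lattice tableaux, which are recognized by comparing the entries $i$ with the entries $i+1$. The second counts tableaux with a given rectification, which is computed one square at a time in Fomin's growth diagrams \cite[Appendix 1]{EC2}. Beyond Grassmannians, there are rules for two-step and three-step flag varieties \cite{Cos,KZ1}, for permutations with separated or almost separated descents \cite{Hua,HP,KZ3}, and for inverse Grassmannian permutations \cite{Wys,PW,CFXY}.

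A central open case is the product of an arbitrary Schubert polynomial $\fs_v$ and a Schur polynomial $s_\lambda(x_1,\ldots,x_k)$. Here the role of skew tableaux is played by chains in $k$-Bruhat order \cite{BS}. Rules in terms of such chains are known when $\lambda$ is a hook \cite{Sot}, and when the relevant interval contains no nesting \cite{Bel}, which includes Kogan's case \cite{Kog}. Two-row shapes were recently settled by Yu \cite{Yu2}. It is natural to hope that one of the two local forms of the classical rule extends to all intervals.

Lenart \cite{Len} made this precise for the second form. He defined growth diagrams for Bruhat chains, and proved that they compute the structure constants when $v$ has no descents before $k$, or none after $k$. He conjectured that the same holds for every $v$, for a suitable order of the slides. Huang and Pylyavskyy \cite{HP} later obtained a growth diagram rule for separated descents. Lenart knew that some orders of the slides fail, and Yu \cite{Yu1} observed that the diagrams need not preserve increasing chains. Neither fact contradicts the conjecture, which only asks for one good order.

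In this paper we show that both hopes fail. First, we disprove Lenart's conjecture (Theorem \ref{thmA}). In our example the structure constant is zero, but every order of the slides produces a growth diagram that the conjecture would count. Second, we prove that the lattice word rule has no extension of bounded range (Theorem \ref{thmB}). The closest earlier work in this direction is that of Assaf, Bergeron, and Sottile \cite{ABS}, who studied local involutions on three consecutive steps of a chain.

We then give a rule of a different kind, whose chains lie in a larger symmetric group (Theorem \ref{thmC}). It applies to a family of pairs of vexillary permutations that includes all squares $\fs_v^2$ with $v$ vexillary. It also covers the Grassmannian, inverse Grassmannian, and separated descent cases at once. It is obtained by combining Wyser's theorem \cite{Wys} with a specialization formula of Bergeron and Sottile \cite{BS}.

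We do not solve the Schubert times Schur problem, and our negative results concern specific kinds of rules. Some such restriction is to be expected: by a theorem of Hodges and Yin \cite{HY}, excluding every counting rule that can be verified in polynomial time would prove ${\rm P}\ne{\rm NP}$.

\section{Background}

\subsection{Chains in Bruhat order}\label{chains}

Let $(i,j)$, with $i<j$, be a transposition. Then $y\lessdot y(i,j)$ is a cover in Bruhat order if and only if $y(i)<y(j)$, and no position between $i$ and $j$ carries a value between $y(i)$ and $y(j)$. We say that this cover has \emph{color} $l$ if $i\le l<j$, so a cover may have several colors. Its \emph{label} is $y(j)$. The covers of color $k$ generate the $k$-Bruhat order $\le_k$.

Monk's rule says that $(x_1+\ldots+x_l)\fs_y$ is the sum of the $\fs_{y'}$ over all covers $y\lessdot y'$ of color $l$. The Pieri rule \cite{Sot} says that $h_m(x_1,\ldots,x_k)\fs_y$ is the sum, without multiplicities, of those $\fs_{y'}$ for which $y'$ is reached from $y$ by $m$ covers of color $k$ with increasing labels. The same holds for $e_m(x_1,\ldots,x_k)$, with decreasing labels.

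Let $u(\lambda,k)$ be the Grassmannian permutation with $\fs_{u(\lambda,k)}=s_\lambda(x_1,\ldots,x_k)$. When $k$ is fixed, we write $c_{\lambda v}^w$ for $c_{u(\lambda,k),v}^w$. A \emph{Pieri chain} of type $\mu=(\mu_1,\ldots,\mu_r)$ from $v$ to $w$ is a sequence $v=y_0,y_1,\ldots,y_r=w$ such that $\fs_{y_i}$ occurs in $h_{\mu_i}(x_1,\ldots,x_k)\fs_{y_{i-1}}$. Its \emph{rows} are the permutations $\zeta_i:=y_iy_{i-1}^{-1}$. In terms of Kostka numbers, the number of such chains is
\begin{equation}\label{kostka}
\sum_\lambda K_{\lambda\mu}\,c_{\lambda v}^w\,.
\end{equation}
If $v$ and $w$ are both of the form $u(\,\cdot\,,k)$, then Pieri chains are semistandard skew tableaux, with $\zeta_i$ recording the entries $i$. In this case $c_{\lambda v}^w$ counts the \emph{lattice tableaux} of type $\lambda$, that is, those whose reverse row word is a lattice word.

\subsection{Lenart's growth diagrams}

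A \emph{mixed chain} is a saturated chain in Bruhat order, together with a choice of a color for each cover. Let $\Delta$ be a mixed chain from the identity to $v$, and let $\Gamma$ be a saturated chain from $v$ to $w$ in $k$-Bruhat order. Write $\Delta$ upwards along the left side of a rectangular array, and $\Gamma$ along its top. The array is filled in by the following rule.

\begin{thmrule}\cite{Len}\label{local}
Suppose that the left and top edges of a square are $y\lessdot y'$, with chosen color $l$, and $y'\lessdot y''$. Choose the bottom right corner in the open interval $(y,y'')$, so that the bottom edge has color $k$ and the right edge has color $l$. If both elements of the interval qualify, take the one different from $y'$.
\end{thmrule}

The right edge inherits the chosen color $l$. The bottom row of the array is denoted by $\jdt_\Delta(\Gamma)$. It is a chain of Grassmannian permutations starting at the identity, and thus a standard Young tableau (SYT).

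\begin{conjecture}\cite[Conjecture 3.5]{Len}\label{conj}
Given $v\le_k w$ and $\lambda$, one can choose $\Delta$ so that, for every SYT $T$ of shape $\lambda$, exactly $c_{\lambda v}^w$ chains $\Gamma$ satisfy $\jdt_\Delta(\Gamma)=T$.
\end{conjecture}

We will recognize growth diagrams by the following test.

\begin{lemma}\label{test}
Consider a square of covers whose horizontal edges have color $k$ and whose vertical edges have color $l$. It obeys Rule {\rm \ref{local}}, unless its top left and bottom right corners coincide and its left and top edges are given by disjoint transpositions.
\end{lemma}

\begin{proof}
If the two corners differ, the preferred choice was made. Suppose that the two transpositions together move only three positions $i<j<h$. The interval $[y,y'']$ is then a copy of an interval of length two in $S_3$. So either its two lower edges or its two upper edges are $(i,j)$ and $(j,h)$. These have no common color, so at most one choice qualifies.
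\end{proof}

\subsection{Vexillary and inverse Grassmannian permutations}\label{vex}

Let $[n]:=\{1,\ldots,n\}$. For $y$ in $S_n$, put $r_y(i,j):=|y([i])\cap[j]|$. Let $X_y$ be the variety of matrices whose northwest $i\times j$ submatrices have rank at most $r_y(i,j)$. Its equivariant class, for the torus that scales the rows with weights $x_1,x_2,\ldots$, is $\fs_y$ \cite{Ful,KM}.

The \emph{essential set} $\Ess(y)$ consists of those boxes $(i,j)$ of the diagram $\{(i,j):y(i)>j,\ y^{-1}(j)>i\}$ for which neither $(i+1,j)$ nor $(i,j+1)$ is in the diagram. Fulton \cite{Ful} showed that the rank conditions at $\Ess(y)$ suffice to define $X_y$. He also showed that $y$ is \emph{vexillary}, that is, it avoids the pattern $2143$, if and only if no element of $\Ess(y)$ is strictly southeast of another.

For $I\subseteq[N]$, let $\pi_I$ in $S_N$ have its $|I|$ largest values in the positions $I$, and be increasing both on $I$ and on its complement. Suppose that $|I|+|J|=N$. Form a word of length $N$ by writing $+$ in the positions $I\setminus J$, $-$ in the positions $J\setminus I$, a right parenthesis in the positions $I\cap J$, and a left parenthesis elsewhere. If the parentheses are not balanced, let $Z(I,J)$ be empty. Otherwise, match them as usual. Then, for $s=1,2,\ldots,\min(|I|,|J|)$, delete from the current word two symbols that are not enclosed in another matched pair, in one of the following ways. Here $i<j$ are the original positions of the two symbols.
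\begin{enumerate}
\item Delete a matched pair of parentheses, and set $z(i)=s$, $z(j)=N+1-s$.
\item Delete two adjacent opposite signs, and set $z(i)=N+1-s$, $z(j)=s$.
\end{enumerate}
The remaining positions receive the remaining values in increasing order. Let $Z(I,J)$ be the set of permutations $z$ so obtained. Let ${\mathcal I}_N$ be the ideal generated by the symmetric polynomials in $x_1,\ldots,x_N$ without constant term.

\begin{theorem}\cite{Wys,Bri,CJW}\label{wyser}
We have $\fs_{\pi_I}\fs_{\pi_J}\equiv\sum_{z\in Z(I,J)}\fs_z$ modulo ${\mathcal I}_N$.
\end{theorem}

Wyser identifies this product with the class of a $GL_{|I|}\times GL_{|J|}$-orbit closure, which is expanded by Brion's formula. The description of the terms is due to Can, Joyce, and Wyser.

\section{Main results}

\subsection{The growth diagram rule}

\begin{theorem}\label{thmA}
Let $k=5$, $\lambda=(5,5,5,3,3)$, and
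\[v=[1,3,4,2,5,6,9,7,8,10]\,,\qquad w=[6,7,8,9,10,1,2,3,4,5]\,.\]
Then $c_{\lambda v}^w=0$. However, for every mixed chain $\Delta$ from the identity to $v$, there is a saturated chain $\Gamma$ from $v$ to $w$ in $5$-Bruhat order such that $\jdt_\Delta(\Gamma)$ has shape $\lambda$. In particular, Conjecture {\rm \ref{conj}} is false.
\end{theorem}

The stronger form of the conjecture, \cite[Conjecture 3.10]{Len}, is therefore false as well. The idea of the proof is to follow $\Delta$ as it moves to the right through the diagram. We have
\begin{equation}\label{sv}
\fs_v=e_2(x_1,x_2,x_3)\,h_2(x_1,\ldots,x_7)\,,
\end{equation}
and $e_2h_2=s_{(3,1)}+s_{(2,1,1)}$ does not contain $s_{(2,2)}$. Nevertheless, $\Delta$ can always be turned into a skew tableau that rectifies to the shape $(2,2)$. This is the content of the next lemma, which is proved in Section \ref{prooflem}.

\begin{lemma}\label{key}
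For every mixed chain $\Delta$ from the identity to $v$, there is a growth diagram with $k=5$ and left column $\Delta$ whose right column consists of permutations $u(\mu,5)$ in $S_{10}$, and forms a skew SYT with rectification of shape $(2,2)$.
\end{lemma}

\begin{proof}[Proof of Theorem {\rm \ref{thmA}}]
We have $u:=u(\lambda,5)=[4,5,8,9,10,1,2,3,6,7]$. The permutations $u$ and $w$ lie in the same coset of the parabolic subgroup permuting the values $4,5,6,7$. Hence so does the whole Bruhat interval $[u,w]$. Reading the positions $1,2,9,10$ identifies this interval with $[1234,3412]$. The color $1$ corresponds to the color $1$, each of the colors $2,\ldots,8$ to the color $2$, and the color $9$ to the color $3$.

Let $f$ be a form of degree $4$ in $x_1,\ldots,x_9$. By Monk's rule, the coefficient of $\fs_w$ in $f\fs_u$ equals the coefficient of $\fs_{3412}=s_{(2,2)}(x_1,x_2)$ in $f(x_1,x_2,0,\ldots,0,x_3)$. By (\ref{sv}), this specialization of $\fs_v$ is $s_{(3,1)}(x_1,x_2)$. Thus $c_{\lambda v}^w=0$.

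Now take the diagram in Lemma \ref{key}. Continue its top row to $w=u((5^5),5)$ by any chain in Young's lattice, and fill in the new squares by Fomin's classical rule. The cover $(i,j)$ of Grassmannian permutations adds the box in row $6-i$ and column $j-5$. From one column of the diagram to the next, the vertical tableau undergoes an outward slide, so each of its entries stays fixed, moves down, or moves right. Hence every vertical edge keeps its chosen color. Moreover, Fomin's rule repeats a corner only for two adjacent boxes, whose transpositions are not disjoint. By Lemma \ref{test}, the extended array obeys Rule \ref{local}.

The last column is a SYT of some shape $(5^5)/\mu$. Its rectification still has shape $(2,2)$, because slides preserve rectification. But $(5^5)/\mu$ is a straight shape rotated by $180^\circ$, and every SYT of this skew shape rectifies to that straight shape. Hence $\mu=\lambda$, and the bottom row has shape $\lambda$.
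\end{proof}

\begin{remark}
As in the classical rule, the tableau $T$ in Conjecture \ref{conj} is arbitrary, and Theorem \ref{thmA} shows that no $\Delta$ works for all $T$. We make no claim about variants in which $T$ is also specially chosen.
\end{remark}

\subsection{The lattice word rule}

Fix $t\ge2$. A \emph{local rule of range $t$} assigns a real number $\varphi(\zeta_1,\ldots,\zeta_j)\ge0$ to every sequence of $j\le t$ permutations. This number may depend on $k$, and no computability is assumed. The weight of a Pieri chain with rows $\zeta_1,\ldots,\zeta_r$ is
\[\wt(\zeta_1,\ldots,\zeta_r):=\prod_{0\le j-i<t}\varphi(\zeta_i,\ldots,\zeta_j)\,.\]
We say that the rule \emph{extends the classical one} if, among the Pieri chains of Grassmannian permutations whose type is a partition, the lattice tableaux have weight $1$ and the others have weight $0$. The lattice condition itself is a test of range $2$.

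\begin{theorem}\label{thmB}
Consider a local rule of any range $t$ that extends the classical one. Then there are permutations $y\le_k y'$ in $S_n$, where $n=(2t+2)^2$, and a rectangular partition $\lambda$, such that the total weight of the Pieri chains of type $\lambda$ from $y$ to $y'$ is not $c_{\lambda y}^{y'}$.
\end{theorem}

\begin{proof}
Put $r:=2t+2$, $n:=r^2$, and $k:=r(r-1)$. Divide $[n]$ into consecutive intervals which are, from left to right,
\[C_r^-,\ldots,C_3^-,\ C_1,\ C_2,\ C_3^+,\ldots,C_r^+\,.\]
Here $C_1$ and $C_2$ have size $r$, and the others have size $t+1$. For $i\ge3$, let $C_i:=C_i^-\cup C_i^+$. Write $C_i=\{c_{i,0}>c_{i,1}>\ldots>c_{i,r-1}\}$. For $1\le j\le r-1$, let $\tau_{i,j}$ exchange the values $c_{i,j}$ and $c_{i,j-1}$. These two values are consecutive unless $i\ge3$ and $j=t+1$.

Let $v$ list the sets $C_1\setminus\{c_{1,0}\},\ldots,C_r\setminus\{c_{r,0}\}$, each in increasing order, followed by $c_{r,0},\ldots,c_{1,0}$. Apply to $v$ any shuffle of the $r$ sequences $\tau_{i,1},\ldots,\tau_{i,r-1}$. Each step is a cover of color $k$. Indeed, the values between $c_{i,j}$ and $c_{i,j-1}$ belong to sets $C_{i'}$ with $i'<i$, and the positions of these sets do not lie between two positions of $C_i$. All shuffles end at the same permutation $w$.

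\emph{Step} 1: \emph{the structure constants}. Let $y$ and $y'$ lie on such a shuffle, with $m_i$ transpositions from $C_i$ between them. They differ in exactly $\ell(y')-\ell(y)$ of the first $k$ positions, and a cover of color $k$ changes exactly one of these positions. So every saturated chain from $y$ to $y'$ in $k$-Bruhat order changes each of them once, and therefore uses the same transpositions. Furthermore, $\tau_{i,j}$ can only be applied once $c_{i,j-1}$ has left the first $k$ positions. Thus every such chain is a shuffle.

The labels of $\tau_{i,1},\tau_{i,2},\ldots$ decrease. So a row of a Pieri chain uses at most one transposition from each $C_i$, and it can use the next one from any collection of these sets. Consequently, the Pieri chains of type $\mu$ from $y$ to $y'$ correspond to the $0$--$1$ matrices with row sums $\mu$ and column sums $m=(m_1,\ldots,m_r)$. There are $\sum_\lambda K_{\lambda\mu}K_{\lambda' m}$ such matrices. By (\ref{kostka}), we obtain $c_{\lambda y}^{y'}=K_{\lambda' m}$. (This is also an instance of the product formula for disjoint permutations in \cite{BS}.)

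Now let $\lambda=((r-1)^q)$. Each row of a Pieri chain of type $\lambda$ \emph{omits} exactly one set $C_i$. Likewise, each column of a semistandard tableau of shape $\lambda'$ with entries in $[r]$ omits one letter, and every multiset of $q$ omitted letters gives exactly one tableau. Hence
\begin{equation}\label{one}
c_{\lambda y}^{y'}=1\quad\mbox{whenever there is a Pieri chain of type $\lambda$ from $y$ to $y'$.}
\end{equation}

\emph{Step} 2: \emph{the two ends of a chain}. Consider a Pieri chain of type $((r-1)^r)$ from $v$ to $w$. It omits each $C_i$ once, so $\tau_{i,t+1}$ occurs in row $t+1$ or $t+2$. Therefore the first $t$ rows, and also the last $t$ rows, only exchange consecutive values.

Take some consecutive rows within one of these two groups. Sort the first $k$ entries and the last $n-k$ entries of the permutation at which they start. The same rows now form a Pieri chain of Grassmannian permutations, with the same weight. In the corresponding skew tableau, each $C_i$ contributes at most one column, and these columns have no row in common. From left to right, their order is
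\begin{equation}\label{orders}
\begin{array}{ll}
C_1,C_2,C_3,\ldots,C_r&\mbox{in the first group,}\\
C_r,\ldots,C_3,C_1,C_2&\mbox{in the last group.}
\end{array}
\end{equation}
The reverse row word reads these columns from right to left. It is a lattice word if and only if, for all $j$, the column omitting $j$ is to the left of the column omitting $j+1$. So the chosen rows have weight $1$ if the omitted sets move from left to right in (\ref{orders}), and weight $0$ otherwise.

\emph{Step} 3: \emph{the contradiction}. Assume that the rule is correct for all rectangles and all intervals in $S_n$. Let $(i,i')$ be $(1,2)$ or $(2,1)$. Consider the Pieri chains of type $((r-1)^r)$ from $v$ to $w$ whose first row omits $C_i$ and whose last row omits $C_{i'}$. Their middle parts $\zeta_2,\ldots,\zeta_{r-1}$ are precisely the Pieri chains of type $((r-1)^{r-2})$ between two fixed permutations. By (\ref{one}), the weights of these middle parts add up to $1$.

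Take a middle part of nonzero weight. Then $\wt(\zeta_2,\ldots,\zeta_t)$ is nonzero, so it equals $1$ by Step 2. These rows omit sets among $C_3,\ldots,C_r$, all of which follow $C_i$ in the first line of (\ref{orders}). Hence $\wt(\zeta_1,\ldots,\zeta_t)=1$ as well. It follows that the factors $\varphi$ involving $\zeta_1$ have product $1$. By the second line of (\ref{orders}), the same is true of the factors involving $\zeta_r$. So the whole chain has the same weight as its middle part.

Thus each of the two choices of $(i,i')$ contributes $1$. Since all weights are nonnegative, the total weight from $v$ to $w$ is at least $2$. This contradicts (\ref{one}).
\end{proof}

\begin{remark}
One might try to prove Schur positivity by extending the usual crystal on skew tableaux to all Pieri chains, so that $c_{\lambda v}^w$ counts highest weight elements. The case $t=2$ shows that this is impossible if the action of the $i$th raising operator is determined by $\zeta_i$ and $\zeta_{i+1}$. The proof also shows what a correct rule must do: it has to compare rows that are arbitrarily far apart, across a family of nested transpositions.
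\end{remark}

\subsection{A positive rule}

The permutations $v$ in both constructions contain the pattern $2143$, so we now turn to vexillary permutations. Call $u$ and $v$ in $S_n$ \emph{aligned} if, for some integer $m$, no element of
\begin{equation}\label{union}
\Ess(u)\cup\bigl(\Ess(v)+(0,m)\bigr)
\end{equation}
is strictly southeast of another. Exchanging $u$ and $v$ if necessary, we may assume that $0\le m\le n$.

Choose a lattice path from $(0,n+m)$ to $(n,0)$ through the points (\ref{union}). It has $N:=2n+m$ steps, which are either \emph{vertical}, $(i-1,j)\to(i,j)$, or \emph{horizontal}, $(i,j)\to(i,j-1)$. Number the steps $1,\ldots,N$, and define $I,J\subseteq[N]$ as follows.
\begin{itemize}
\item The vertical step ending at $(i,j)$ is in $I$ if $u(i)>j$. It is in $J$ if $v(i)>j-m$.
\item The horizontal step starting at $(i,j)$ is in $I$ if $j\in u([i])$. It is in $J$ if $j\le m$ or $j-m\in v([i])$.
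\end{itemize}
Let $p_1>p_2>\ldots>p_{n+m}$ be the numbers of the horizontal steps.

Let $\varepsilon_p(y')$ be obtained from $y'$ by increasing all values by $1$ and inserting $1$ in position $p$. We write $y\leadsto_p y'$ if $\varepsilon_p(y')$ is reached from $y$ by $p-1$ covers of color $p-1$ with decreasing labels.

\begin{theorem}\label{thmC}
If $u,v,w$ are in $S_n$, and $u,v$ are aligned, then $c_{uv}^w$ is the number of sequences
\[z_0\leadsto_{p_1}z_1\leadsto_{p_2}\ldots\leadsto_{p_{n+m}}z_{n+m}=w\,,\qquad z_0\in Z(I,J)\,.\]
\end{theorem}

The proof uses two lemmas. The first is a form of the known relation between vexillary and Grassmannian Schubert varieties (cf. \cite{Ful,KMY}). What matters here is that the substitution depends only on the path, so it can be applied to two factors at once.

\begin{lemma}\label{lift}
Let $y$ be in $S_n$. Consider a lattice path from $(0,a)$ to $(n,-b)$ through $\Ess(y)$, where $a\ge n$ and $b\ge0$. Let $H$ consist of the vertical steps ending at $(i,j)$ with $y(i)>j$, and the horizontal steps starting at $(i,j)$ with $j\le0$ or $j\in y([i])$. Then exactly $a$ steps are not in $H$, and $\fs_y=\fs_{\pi_H}(\xi_1,\xi_2,\ldots)$, where $\xi_s=x_i$ if step $s$ is the $i$th vertical step, and $\xi_s=0$ if it is horizontal.
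\end{lemma}

\begin{proof}
Suppose that step $s$ ends at $(i,j)$. By induction on $s$, we have $|[s]\setminus H|=a-j+r_y(i,j)$ if $j\ge0$, and $|[s]\setminus H|=a$ if $j\le0$. The polynomial $\fs_{\pi_H}$ is the class of the variety $X$ of matrices with $a$ columns whose first $s$ rows have rank at most $|[s]\setminus H|$, for all $s$.

Index the rows of these matrices by the steps, and give them the weights $\xi_s$. Let $M$ consist of the rows of the vertical steps. Let $g$ be the $a\times a$ matrix whose $j$th row is that of the horizontal step leaving column $j$. The torus acts trivially on $g$. On the open set where $g$ is invertible, multiply the whole matrix by $g^{-1}$ on the right. For $j\ge0$, the rank of the first $s$ rows is then $a-j$ plus the rank of the northwest $i\times j$ submatrix of $Mg^{-1}$. For $j\le0$, the rank condition is empty.

Since the path contains $\Ess(y)$, this open part of $X$ is the product of $GL_a$, $X_y$, and an affine space. Restricting the class of $X$ to the slice $g=1$ therefore gives $\fs_y$.
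\end{proof}

Let $R_pf:=f(x_1,\ldots,x_{p-1},0,x_p,x_{p+1},\ldots)$.

\begin{lemma}\cite{BS}\label{spec}
We have $R_p\fs_y=\sum_{y\leadsto_p y'}\fs_{y'}$.
\end{lemma}

\begin{proof}
Let $\partial_i$ be the divided difference operator. One checks directly that $R_{i+1}f=R_i\partial_i(x_if)$. Hence $R_pf=R_1\partial_1\cdots\partial_{p-1}(x_1\cdots x_{p-1}f)$. The operator $R_1\partial_1\cdots\partial_{p-1}$ sends $\fs_{\varepsilon_p(y')}$ to $\fs_{y'}$, and kills $\fs_z$ if $z(p)\ne1$. Now apply the Pieri rule for $e_{p-1}(x_1,\ldots,x_{p-1})$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{thmC}}]
Apply Lemma \ref{lift} to $u$ with $(a,b)=(n+m,0)$. Apply it also to $v$ and the shifted path, with $(a,b)=(n,m)$. We get $|I|=n$ and $|J|=n+m$, so $|I|+|J|=N$. We also get
\[\fs_u\fs_v=R(\fs_{\pi_I}\fs_{\pi_J})\,,\qquad R:=R_{p_{n+m}}\cdots R_{p_1}\,.\]
The ring homomorphism $R$ maps ${\mathcal I}_N$ into ${\mathcal I}_n$. By Theorem \ref{wyser}, it follows that $\fs_u\fs_v\equiv\sum_{z\in Z(I,J)}R\fs_z$ modulo ${\mathcal I}_n$. Expand the right-hand side by Lemma \ref{spec}, and compare the coefficients of $\fs_w$.
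\end{proof}

\begin{example}
Let $u=v=132$ and $m=0$. Take the path whose horizontal steps are $1,5,6$. Then $I=J=\{3,5,6\}$, the word is $(\,(\,)\,(\,)\,)$, and $Z(I,J)=\{125346,134256\}$. The only sequence ending in $S_3$ is
$134256\leadsto_6 13425\leadsto_5 1342\leadsto_1 231$. This agrees with $(x_1+x_2)^2\equiv\fs_{231}$ modulo ${\mathcal I}_3$.
\end{example}

\begin{remarks}
(1) Every vexillary permutation is aligned with itself. Two Grassmannian permutations with the same descent are aligned, since their essential sets lie in one row. So are two inverse Grassmannian permutations, since each essential set lies in a column. Two arbitrary vexillary permutations need not be aligned.

(2) Suppose that $u$ has no descents after $k$, and $v$ has none before $k$; this includes both cases proved in \cite{Len}. Sort the first $k$ entries of $u$ and the last $n-k$ entries of $v$ into decreasing order, obtaining $u\alpha$ and $v\beta$. These are vexillary, with essential sets weakly above and weakly below row $k$, so they are aligned. By symmetry in the relevant variables, $\fs_u\fs_v=\partial_\alpha\partial_\beta(\fs_{u\alpha}\fs_{v\beta})$. Hence $c_{uv}^w=c_{u\alpha,v\beta}^{w\alpha\beta}$ if $\ell(w\alpha\beta)=\ell(w)+\ell(\alpha)+\ell(\beta)$, and $c_{uv}^w=0$ otherwise.
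\end{remarks}

\section{Proof of Lemma \ref{key}}\label{prooflem}

We denote the positions $1,\ldots,10$ by the letters
\[a<b<c<d<e<A<B<C<D<E\,.\]
A permutation is written as the word listing its positions in the order of increasing values. For instance, $v=adbceACDBE$. A cover $(xy)$ exchanges two letters $x<y$, where $x$ stands to the left of $y$, and no letter $z$ with $x<z<y$ stands between them. It has color $5$ exactly when $x$ is lower case and $y$ is upper case. Every square below is checked by Lemma \ref{test}.

\subsection{The possible chains}

The Bruhat interval below $v$ is the product of two intervals of length two, on the letters $b,c,d$ and $B,C,D$. So $\Delta$ is a shuffle of two \emph{left} steps (L) and two \emph{right} steps (R). The possibilities are as follows, where the subscripts list the colors that may be chosen:
\[\mbox{L:}\quad (cd)_3\,(bd)_{2,3}\ \mbox{ or }\ (bc)_2\,(cd)_3\,;\qquad
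\mbox{R:}\quad (BC)_7\,(BD)_{7,8}\ \mbox{ or }\ (CD)_8\,(BC)_7\,.\]
Conjugation by the longest element of $S_{10}$ fixes $v$, replaces the color $l$ by $10-l$, and respects Rule \ref{local}. It exchanges L with R, and it transposes skew tableaux. Since the shape $(2,2)$ is self-conjugate, we may assume that the last step of $\Delta$ is a right step. Thus $\Delta$ has type LLRR, LRLR, or RLLR.

\subsection{The right steps}

Begin the top row with $(eA)$, which is disjoint from all the vertical edges. Continue with $(eB)$ and $(eE)$. The horizontal edges that arise are disjoint from the left steps, so those steps are unchanged. On the letters $e,B,C,D,E$, the two possible pairs of right steps give the following diagrams.
\[
\begin{array}{ccc}
eCDBE&BCDeE&BCDEe\\
eCBDE&BCeDE&BCDeE\\
eBCDE&BeCDE&BCeDE
\end{array}
\qquad\quad
\begin{array}{ccc}
eCDBE&BCDeE&BCDEe\\
eBDCE&BeDCE&BCDeE\\
eBCDE&BeCDE&BCeDE
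\end{array}
\]
In both cases, and for either choice of colors, the right steps become $(eD)$ and $(eE)$.

Every word in the current column now consists of $a,b,c,d$ in some order, then $ABC$, and then $e,D,E$ in some order. In all rows simultaneously, move $A$, then $B$, and then $C$ to the left past the four lower case letters, one place at a time. Each move is a cover of color $5$. The vertical edges keep their transpositions and remain covers, and no square has a repeated corner. So these twelve columns obey Rule \ref{local}.

All words now begin with $ABC$, which we omit. From here on, each right step exchanges a lower case letter with $D$ or $E$, so it has both colors $7$ and $8$. We need four more columns.

\subsection{The type LLRR}\label{llrr}

If the left steps are $(cd)(bd)$, we use the following diagram.
\[
\begin{array}{ccccc}
adbcDEe&aDbcdEe&aDbcEde&aDbEcde&DabEcde\\
adbcDeE&aDbcdeE&aDbcdEe&aDbcEde&DabcEde\\
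adbceDE&adbcDeE&adbcDEe&aDbcdEe&DabcdEe\\
abdceDE&abdcDeE&abdcDEe&abDcdEe&aDbcdEe\\
abcdeDE&abcdDeE&abcdDEe&abcDdEe&abDcdEe
\end{array}
\]
The first left step passes through $(cd),(cD),(bD)$, which have color $3$. The second passes through $(bd),(bD),(aD)$, which have both colors $2$ and $3$.

If the left steps are $(bc)(cd)$, replace the second row from the bottom by
\begin{equation}\label{altrow}
\begin{array}{ccccc}
acbdeDE&acbdDeE&acbdDEe&acbDdEe&aDbcdEe\,.
\end{array}
\end{equation}
The left steps now pass through $(bc),(bD)$, of color $2$, and through $(cd),(cD),(aD)$, of color $3$.

In both cases, the last column has the edges $(bD),(aD),(dE),(cE)$. The letters $e,d,c,b,a$ index the rows of a Young diagram from top to bottom, and $A,\ldots,E$ index its columns. So this column is a skew SYT whose row word, read from the bottom row up, is $2143$.

\subsection{The type LRLR}

If the left steps are $(cd)(bd)$, we use the following diagram.
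\[
\begin{array}{ccccc}
adbcDEe&aDbcdEe&aDbcEde&aDbEcde&DabEcde\\
adbcDeE&aDbcdeE&aDbcdEe&aDbcEde&DabcEde\\
abdcDeE&abDcdeE&abDcdEe&abDcEde&aDbcEde\\
abdceDE&abdcDeE&abdcDEe&abDcdEe&aDbcdEe\\
abcdeDE&abcdDeE&abcdDEe&abcDdEe&abDcdEe
\end{array}
\]
If they are $(bc)(cd)$, replace the second row from the bottom by (\ref{altrow}), and the middle row by
\[
\begin{array}{ccccc}
acbdDeE&acbDdeE&acbDdEe&acbDEde&aDbcEde\,.
\end{array}
\]
The left steps pass through the same transpositions as in Section \ref{llrr}. In both cases, the last column has the edges $(bD),(dE),(aD),(cE)$, and its row word is $3142$.

\subsection{The type RLLR}

Here we need a different top row. If the left steps are $(cd)(bd)$, we use the following diagram.
\[
\begin{array}{ccccc}
adbcDEe&adbDcEe&aDbdcEe&aDbEcde&aDEbcde\\
adbcDeE&adbDceE&aDbdceE&aDbdcEe&aDbEcde\\
abdcDeE&abdDceE&abDdceE&abDdcEe&abDEcde\\
abcdDeE&abcDdeE&abDcdeE&abDcdEe&abDcEde\\
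abcdeDE&abcdDeE&abcDdeE&abcDdEe&abcDEde
\end{array}
\]
The left steps pass through $(cd),(cE)$, of color $3$, and through $(bd),(bD)$, of colors $2$ and $3$. The last column has the edges $(cD),(cE),(bD),(bE)$, and its row word is $3412$.

If the left steps are $(bc)(cd)$, replace the middle row by
\[
\begin{array}{ccccc}
acbdDeE&acbDdeE&aDbcdeE&aDbcdEe&aDbcEde\,.
\end{array}
\]
The left steps now pass through $(bc),(bD)$, of color $2$, and through $(cd),(cE)$, of color $3$. The last column has the edges $(cD),(bD),(cE),(bE)$, and its row word is $2413$.

Each of the words $2143$, $3142$, $3412$, and $2413$ has an insertion tableau of shape $(2,2)$. This proves Lemma \ref{key}. \qed

\end{document}
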